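# A moving-frame proof of Bayard's spinorial representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected complex semisimple Lie group and $H$ a compact real form. Bayard characterized isometric immersions into $G/H$, in any dimension and codimension, by a Killing-type spinor equation, and gave a formula for the immersion in terms of the spinor. We prove both directions of his theorem by one first-order computation. The inverse of a unit spinor is a moving frame, and the real and imaginary parts of the spinor equation are the two frame equations. We also show that two of the theorem's three hypotheses can be omitted.

## 1. Known results and what is new

Friedrich [F] characterized surfaces in $\mathbb R^3$ by spinor fields, and Morel [M] did the same in $\mathbb S^3$ and $\mathbb H^3$. Arbitrary dimension and codimension were treated by Bayard, Lawn and Roth for space forms [BLR], and by Bayard, Roth and Zavala Jiménez for metric Lie groups [BRZ]. The theorem for $G/H$, which includes $SL_n(\mathbb C)/SU(n)$, is due to Bayard [B, Theorem 1]. Products of space forms were treated later in [BBLR].

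The only earlier proof of Bayard's theorem that I know is the original one. It defines the immersion as a quadratic expression in the spinor, with values in a spin group, and differentiates that expression twice. To interpret the result it uses:

- an invariant metric on the Clifford algebra, and a trace computation comparing it with the Killing form;
- the fact that the Cartan embedding is isometric and totally geodesic;
- the Levi-Civita connection of the group containing that embedding;
- a Clifford commutator identity, derived from a compatibility hypothesis (H2).

The converse is a separate computation with a special spinor on $G/H$, followed by the spinorial Gauss formula.

**What is new** is the proof in Section 3, which uses none of these ingredients. We attach a map $F:M\to G/H$ and a bundle isometry $\Phi$ to *every* unit spinor. Differentiating the spinor once then shows that the spinor equation is equivalent to the immersion equations for $(F,\Phi)$. The only geometric input is the classical formula for the Levi-Civita connection of $G/H$, whose short proof is included. From [B] we take only definitions.

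The proof does not use (H2). Section 4 shows that Bayard's hypothesis (H3), which he verified for $SL_n(\mathbb C)$, holds for every $G$.

The method of moving frames is Cartan's; see [KN, Ch. XI] and [BR, Ch. 1] for symmetric spaces. Step 1 below reverses Bayard's construction of his special spinor [B, §4.5], and the converse uses that same spinor. For flat ambient space, spin-group-valued fields are related to moving frames in [Z].

## 2. Setting and statement

### The ambient space

Let $G$ be a connected, simply connected complex semisimple Lie group and $H$ a connected compact real form. Write $\mathfrak g=\mathfrak h\oplus\mathfrak m$ with $\mathfrak m=i\mathfrak h$, so that
$$[\mathfrak h,\mathfrak h]\subset\mathfrak h,\qquad[\mathfrak h,\mathfrak m]\subset\mathfrak m,\qquad[\mathfrak m,\mathfrak m]\subset\mathfrak h .$$
Let $B$ be a positive multiple of the Killing form. Put $N=G/H$ and $o=eH$. The restriction of $B$ to $\mathfrak m=T_oN$ defines the invariant metric of $N$, with Levi-Civita connection $\nabla^o$.

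Let $Cl(\mathfrak g)$ be the complex Clifford algebra, with $uv+vu=-2B(u,v)$. Let $\tau$ reverse the order of products, so that $\tau(a)=a^{-1}$ on $Spin(\mathfrak g)$. Let $\sigma$ be the conjugate-linear algebra automorphism equal to $+1$ on $\mathfrak h$ and $-1$ on $\mathfrak m$.

For an orthonormal basis $(e_k)$ of $\mathfrak m$ and $A\in\mathfrak{so}(\mathfrak g)$, put
$$\widehat A=\tfrac12\sum_{k<l}B(Ae_k,e_l)\,e_ke_l.\tag{1}$$
This injective linear map is the usual identification of $\mathfrak{so}(\mathfrak g)$ with the Lie algebra of $Spin(\mathfrak g)$; compare [LM, Ch. I, §6]. Elements of $\mathfrak{so}(\mathfrak m)$ are extended complex-linearly to $\mathfrak g$.

Let $\rho:G\to Spin(\mathfrak g)$ be the homomorphism lifting $\mathrm{Ad}$, written $\widetilde{Ad}$ in [B], and let $\overline G=\rho(G)$. Its differential $\rho_*u=\widehat{\mathrm{ad}_u}$ is injective because $\mathfrak g$ is semisimple. Since $\sigma$ fixes $\rho(H)\subset Spin(\mathfrak m)$ pointwise, there is a well-defined map
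$$j:N\to Spin(\mathfrak g),\qquad j(g\cdot o)=\rho(g)\,\sigma(\rho(g))^{-1}.$$
Bayard assumes that $j$ is an embedding, which is his hypothesis (H3), and identifies $N$ with $\mathcal H=j(N)$. We prove (H3) independently in §4.1.

Since $j$ is injective and $j(g\cdot y)=\rho(g)j(y)\sigma(\rho(g))^{-1}$, the action of $g$ on $N$ depends only on $\rho(g)$. Thus $\overline G$ acts on $N$ by isometries. We write $a_*:\mathfrak m\to T_{a\cdot o}N$ for the differential at $o$ of $a\in\overline G$.

### Immersions

Let $M$ be a Riemannian manifold and $E\to M$ a Euclidean vector bundle with a metric connection, such that $V=TM\oplus E$ has rank $\dim N$. Let $\nabla$ be the direct sum connection on $V$. Let $II:TM\times TM\to E$ be symmetric and bilinear, and let $II^*(X,\cdot)$ be the adjoint of $II(X,\cdot)$. Define a skew endomorphism $S_X$ of $V$ by
$$S_X(Y+\xi)=II(X,Y)-II^*(X,\xi)\qquad(Y\in TM,\ \xi\in E).$$

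A *realization* of $(M,E,II)$ is a map $F:M\to N$ together with a bundle isometry $\Phi:V\to F^*TN$ such that
$$dF(X)=\Phi(X),\qquad \nabla^o_X(\Phi Z)=\Phi(\nabla_XZ+S_XZ)\tag{2}$$
for all $X\in TM$ and $Z\in\Gamma(V)$.

This is precisely an isometric immersion with normal bundle $E$ and second fundamental form $II$. The first equation makes $F$ an isometric immersion with normal bundle $\Phi(E)$. By the Gauss and Weingarten formulas, the second then holds exactly when $\Phi$ carries $II$ and the connection of $E$ to the second fundamental form and normal connection of $F$.

### Spinors

An *$H$-structure* on $V$ is a principal $H$-bundle $P\to M$ with an isometric identification $V=P\times_H\mathfrak m$. It gives $V$ the spin structure $P\times_\rho Spin(\mathfrak m)$. Bayard's hypothesis (H1) supplies such a bundle, called $\widetilde Q_H$ in [B]. His separate spin structures on $TM$ and $E$ enter only through the spin structure on $V$.

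Let $H$ act on $Cl(\mathfrak g)$ by left multiplication through $\rho$, and set
$$\Sigma=P\times_\rho Cl(\mathfrak g),\qquad U\Sigma=P\times_\rho\overline G .$$
Sections of $U\Sigma$ are called *unit spinors*.

A local section $s$ of $P$ identifies the fibres of $V$ with $\mathfrak m$. In this frame write $X=[s,\theta(X)]$ for $X\in TM$, and $\nabla=d+\omega$. Then $\omega(X)$ and $S_X$ are elements of $\mathfrak{so}(\mathfrak m)$. For $\varphi=[s,\psi]$, the definitions of the spin connection, the Clifford actions and the pairing read
$$\begin{aligned}
\nabla_X\varphi&=[s,\ d\psi(X)+\widehat{\omega(X)}\,\psi], &\qquad \tfrac12 II(X)\cdot\varphi&=[s,\ \widehat{S_X}\,\psi],\\
\tfrac12 ad(X)\cdot\varphi&=[s,\ \widehat{\mathrm{ad}_{\theta(X)}}\,\psi], & \langle\langle\sigma(\varphi),\varphi\rangle\rangle&=\tau(\psi)\,\sigma(\psi).
\end{aligned}\tag{3}$$
In a basis adapted to $TM\oplus E$, formula (1) gives $\widehat{S_X}=\frac12\sum_{k\le\dim M}e_k\,II(X,e_k)$, which is the expression used in [B].

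A realization $(F,\Phi)$ *induces* the $H$-structure
$$P=\{(x,g)\in M\times G:\ g\cdot o=F(x)\},\qquad [(x,g),v]=\Phi^{-1}(g_*v).\tag{4}$$
It is a standing convention of [B], stated at the start of §5 there, that an immersed manifold carries the induced structures. We make this explicit in the statement. Section 4.4 shows that the convention cannot be dropped.

**Theorem** (Bayard [B, Theorem 1], here without assuming (H2) or (H3)). *Consider the equation*
$$\nabla_X\varphi=-\tfrac12II(X)\cdot\varphi-\tfrac12ad(X)\cdot\varphi\qquad\text{for all }X\in TM.\tag{K}$$

*(a) For any $H$-structure on $V$, every solution $\varphi\in\Gamma(U\Sigma)$ of (K) gives an isometric immersion $F:M\to G/H$ with normal bundle $E$ and second fundamental form $II$, and*
$$j\circ F=\langle\langle\sigma(\varphi),\varphi\rangle\rangle.\tag{W}$$

*(b) Conversely, for every such immersion, with its induced $H$-structure, there is a solution $\varphi\in\Gamma(U\Sigma)$ of (K) satisfying (W).*

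The statement is global, and $M$ need not be simply connected.

## 3. The proof

We first recall the classical frame equations of a symmetric space.

**Lemma.** *Let $a:U\to\overline G$ be a smooth map from a manifold $U$. Write $a^{-1}da=\rho_*(\alpha+\beta)$, where $\alpha$ takes values in $\mathfrak h$ and $\beta$ in $\mathfrak m$. Then, for $F=a\cdot o$ and every smooth $v:U\to\mathfrak m$,*
$$dF=a_*\beta,\qquad\nabla^o(a_*v)=a_*(dv+[\alpha,v]).\tag{5}$$

*Proof.* Locally $a=\rho(g)$, with $g^{-1}dg=\alpha+\beta$. The map $G\to N$ is equivariant, and its differential at $e$ is the projection onto $\mathfrak m$. This gives the first formula.

The $\mathfrak h$-part of the Maurer–Cartan form is a connection on the principal bundle $G\to N$. The connection it induces on $TN=G\times_H\mathfrak m$ is given along $F$ by the right side of the second formula. It is metric because $\mathrm{ad}_\alpha$ is skew. Taking $g$ to be a local section of $G\to N$, its torsion is
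$$T(X,Y)=g_*\bigl(d\beta(X,Y)+[\alpha(X),\beta(Y)]+[\beta(X),\alpha(Y)]\bigr).$$
This vanishes by the $\mathfrak m$-part of the Maurer–Cartan equation for $g^{-1}dg$. So the connection is $\nabla^o$. ∎

**Step 1. Every unit spinor defines a pair $(F,\Phi)$ satisfying (W).**

Let $\varphi$ be any unit spinor. In a local section $s$ of $P$, write $\varphi=[s,a^{-1}]$, where $a$ takes values in $\overline G$. Define
$$F=a\cdot o,\qquad\Phi[s,v]=a_*v.\tag{6}$$
Replacing $s$ by $sh$ replaces $a$ by $a\rho(h)$ and $v$ by $\mathrm{Ad}_h^{-1}v$. Since $h$ fixes $o$ and acts on $T_oN$ by $\mathrm{Ad}_h$, both $F$ and $\Phi$ are globally defined. The map $\Phi$ is a bundle isometry because $a$ acts by isometries. Finally,
$$\langle\langle\sigma(\varphi),\varphi\rangle\rangle=\tau(a^{-1})\,\sigma(a^{-1})=a\,\sigma(a)^{-1}=j\circ F.$$

**Step 2. The spinor solves (K) if and only if its pair is a realization.**

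Write $a^{-1}da=\rho_*(\alpha+\beta)$ as in the Lemma. Then $d(a^{-1})=-\widehat{\mathrm{ad}_{\alpha+\beta}}\;a^{-1}$, so (3) gives
$$\nabla\varphi+\tfrac12II\cdot\varphi+\tfrac12ad\cdot\varphi=[s,\ \widehat A\,a^{-1}],\qquad A=(\omega+S-\mathrm{ad}_\alpha)+\mathrm{ad}_{\theta-\beta}.$$
Thus (K) is equivalent to $A=0$.

The first summand of $A$ maps $\mathfrak m$ into $\mathfrak m$, and the second maps $\mathfrak m$ into $\mathfrak h=i\mathfrak m$. They are therefore the real and the purely imaginary part of $A$, and $A=0$ exactly when both vanish. Since $\mathrm{ad}$ is injective, (K) is equivalent to
$$\beta=\theta,\qquad \mathrm{ad}_\alpha=\omega+S.\tag{7}$$

On the other hand, by (5) and (6), the two equations (2) read
$$a_*\beta=a_*\theta,\qquad a_*(dv+[\alpha,v])=a_*(dv+\omega v+Sv)\quad\text{for all }v.$$
These are again the equations (7).

**Step 3. Conclusion.**

Steps 1 and 2 prove (a). For (b), let $(F,\Phi)$ be a realization and let $P$ be given by (4). Define
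$$\varphi(x)=[(x,g),\ \rho(g)^{-1}]\qquad\text{for any }g\text{ with }g\cdot o=F(x).$$
Replacing $g$ by $gh$ does not change this class, so $\varphi$ is a global smooth unit spinor. Here $a=\rho(g)$, so by (4) its pair (6) is the given $(F,\Phi)$. It satisfies (W) by Step 1 and (K) by Step 2. ∎

## 4. Complements

Under Bayard's hypotheses the proof is already complete. This section examines those hypotheses and compares our $\Phi$ with his.

For $v\in\mathfrak m$, the matrix of $\mathrm{ad}_v$ in the basis $(e_k)$ is skew-symmetric and purely imaginary. It is therefore Hermitian, and (1) gives $\sigma(\rho_*v)=-\rho_*v$. Hence
$$j(g\exp(v)\cdot o)=\rho(g)\,e^{2\rho_*v}\,\sigma(\rho(g))^{-1}.\tag{8}$$

### 4.1. Hypothesis (H3) always holds

By the Cartan decomposition, $v\mapsto\exp(v)\cdot o$ is a diffeomorphism $\mathfrak m\to N$ [He, Ch. VI, Theorem 1.1]. Let $\pi:Spin(\mathfrak g)\to SO(\mathfrak g)$ be the covering. By (8), $\pi\circ j$ is given in this chart by $v\mapsto e^{2\,\mathrm{ad}_v}$.

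The linear map $v\mapsto2\,\mathrm{ad}_v$ is injective, and the exponential is a diffeomorphism from Hermitian matrices onto positive definite Hermitian matrices. So $\pi\circ j$ is an embedding, and therefore so is $j$.

### 4.2. Hypothesis (H2) follows from (K)

The bundle $V\otimes\mathbb C=P\times_H\mathfrak g$ has a fibrewise Lie bracket. With $D=\nabla+S$, hypothesis (H2) requires
$$D_X[Y,Z]=[D_XY,Z]+[Y,D_XZ]$$
for this bracket. If (K) has a unit solution, then $D=d+\mathrm{ad}_\alpha$ locally by (7), and the requirement is the Jacobi identity.

### 4.3. The identification of the normal bundle is Bayard's

Let $Z=[s,v]$ and $\varphi=[s,a^{-1}]$. In (8), take $\rho(g)=a$, replace $v$ by $tv$, and differentiate at $t=0$. This gives
$$dj(\Phi Z)=a\,(2\rho_*v)\,\sigma(a)^{-1}.$$
In the notation of [B], the right side is $\langle\langle ad(Z)\cdot\sigma(\varphi),\varphi\rangle\rangle$, the bundle map used in [B, §7].

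### 4.4. The convention in (b) is necessary

Part (b) would be false for an $H$-structure unrelated to the immersion, even under (H1)–(H3).

Take $G=SL_3(\mathbb C)$, the flat plane $M=\mathbb R^2$, the trivial flat bundle $E$ of rank $6$, and $II=0$. Given an orthonormal pair $u,v\in\mathfrak m$, take $P=M\times H$. Identify $V$ with $M\times\mathfrak m$ by a constant orientation-preserving isometry sending $\partial_x,\partial_y$ to $u,v$. Then $\omega=S=0$, so (H1)–(H3) hold. By (7), equation (K) becomes
$$a^{-1}da=\rho_*(u\,dx+v\,dy).$$
If $[u,v]=0$, then $a=\rho(\exp(xu+yv))$ is a solution. If $[u,v]\ne0$, the Maurer–Cartan equation rules out any solution.

The space $\mathfrak m$ of traceless Hermitian $3\times3$ matrices contains orthonormal pairs of both kinds. A commuting pair shows that $(M,E,II)$ has a realization. A noncommuting pair gives an $H$-structure on the same data for which (K) has no unit solution.
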